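\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\title{Complex Planes in Schatten Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every complex two-dimensional subspace of the Schatten class $S_p$ is isometric to a subspace of $L_p$ if and only if $p$ is $2$, $4$ or $6$. This has two consequences: 1) these are the only exponents for which all linear inequalities between the quantities $|xa+yb|^p$, with complex $x$ and $y$, extend from numbers to operators, and 2) they are the only exponents for which the Schatten norm of a Hankel matrix is an $L_p$ norm of any kind. For each of the other exponents, a counterexample is spanned by the identity and a Jordan block.
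\end{abstract}

\maketitle

\section{Introduction}

Let $0<p<\infty$. The Schatten class $S_p$ consists of the compact operators $A$ on complex $\ell_2$ for which $\|A\|_p^p=\tr (A^*A)^{p/2}$ is finite. Suppose that finitely many real numbers $\lambda_i$ and complex numbers $x_i,y_i$ satisfy
\begin{equation}\label{scalar}
\sum_i\lambda_i\,|x_ia+y_ib|^p\ge 0\qquad\text{for all }a,b\in\C .
\end{equation}
By integration, the same inequality holds for the norms of functions in $L_p$. We ask whether it must also hold for operators, that is, whether
\begin{equation}\label{operator}
\sum_i\lambda_i\,\|x_iA+y_iB\|_p^p\ge 0\qquad\text{for all }A,B\in S_p .
\end{equation}

When the $x_i$ and $y_i$ are real, the answer is known. Ball, Carlen and Lieb \cite{BCL} extended several sharp inequalities for two functions to $S_p$. Hein\"avaara then proved that every \emph{real} plane in $S_p$ is isometric to a subspace of $L_p$, first for $p=3$ \cite{H1} and later for all $p$ \cite{H2}. So for real coefficients, \eqref{scalar} always implies \eqref{operator}.

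Complex coefficients are the ones that occur in complex hypercontractivity, in complex uniform convexity and in averages over the circle. They are not covered by the real theorem, since a complex plane has four real dimensions and the real theorem already fails in dimension three \cite{H1}. We have not found the complex case treated in the literature. We settle it here for every $p$.

\begin{cor}\label{transfer}
Inequality \eqref{scalar} implies \eqref{operator} for all choices of $\lambda_i\in\R$ and $x_i,y_i\in\C$ if and only if $p\in\{2,4,6\}$.
\end{cor}

These three exponents have appeared before. Janson, Upmeier and Wallst\'en \cite{JUW} discovered that for $p\in\{2,4,6\}$, the Hankel matrix $\Gamma_f=(\widehat f(i+j+1))_{i,j\ge0}$ of an analytic function $f$ on the disc satisfies
\begin{equation}\label{juw}
\|\Gamma_f\|_p^p=\kappa_p\int_{|\zeta|=1}\int_{|\eta|=1}\frac{|f(\zeta)-f(\eta)|^p}{|\zeta-\eta|^2}\,|d\zeta|\,|d\eta|
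\end{equation}
with a constant $\kappa_p$, and that this identity holds for no other $p$. Our examples rule out every replacement for the right-hand side of \eqref{juw} that is an $L_p$ norm of a linear function of $f$.

\begin{cor}\label{hankel}
The space of Hankel matrices in $S_p$ is isometric to a subspace of an $L_p$ space if and only if $p\in\{2,4,6\}$.
\end{cor}

\subsection{Complex planes} Both corollaries come from the following theorem and from the examples in its proof. We say that a complex subspace of $S_p$ \emph{embeds in $L_p$} if it admits a complex-linear isometry into $L_p(\mu;\C)$ for some positive measure $\mu$.

\begin{thm}\label{main}
Let $0<p<\infty$. Every complex two-dimensional subspace of $S_p$ embeds in $L_p$ if and only if $p\in\{2,4,6\}$.

For these $p$, and any $A,B\in S_p$, there are $N=(p/2+1)^2$ pairs $(a_i,b_i)\in\C^2$ such that
\begin{equation}\label{finite}
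\|xA+yB\|_p^p=\sum_{i=1}^N|xa_i+yb_i|^p\qquad\text{for all }x,y\in\C .
\end{equation}
\end{thm}

The case $p=2$ is trivial and the case $p=4$ is short. The case $p=6$ needs an argument about the zeros of nonnegative polynomials on the Riemann sphere. For the remaining exponents we give explicit counterexamples. Let $J_m$ be the nilpotent Jordan block of size $m$, and put $E_m=\spn_\C(I_m,J_m)$.

\begin{thm}\label{jordan}
If $p>1$ and $p\notin\{2,4,6\}$, then $E_2\subset S_p$ does not embed in $L_p$. If $0<p\le1$ and $m=\lfloor 2/p\rfloor+1$, then $E_m\subset S_p$ does not embed in $L_p$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{transfer}]
For $p\in\{2,4,6\}$, apply \eqref{scalar} to each pair $(a_i,b_i)$ in \eqref{finite} and add.

For any $p$, consider the convex cone of the functions
\[
(x,y)\mapsto\int|xa+yb|^p\,d\mu(a,b),
\]
where $\mu$ is a finite positive measure on the unit sphere of $\C^2$. The values of such a function at $(1,0)$ and $(0,1)$ bound the mass of $\mu$. By weak-$*$ compactness, the cone is therefore closed under pointwise convergence. If $p\notin\{2,4,6\}$, then by Theorem \ref{jordan} it does not contain $(x,y)\mapsto\|xI_m+yJ_m\|_p^p$ for a suitable $m$. The Hahn--Banach theorem separates this function from the cone by a finite real combination of point evaluations. This combination satisfies \eqref{scalar} and violates \eqref{operator}.
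\end{proof}

\begin{proof}[Proof of Corollary \ref{hankel}]
For $p\in\{2,4,6\}$ an isometry is given by \eqref{juw}. Conversely, reverse the order of the columns of $xI_m+yJ_m$ and extend the result by zeros. This gives the Hankel matrix with $x$ on the antidiagonal $i+j=m-1$ and $y$ on the antidiagonal $i+j=m-2$. So the Hankel matrices contain an isometric copy of every $E_m$, and Theorem \ref{jordan} applies.
\end{proof}

It makes no difference if one allows real-linear isometries into real $L_p$. Indeed, the average of $|\Re(e^{i\theta}w)|^p$ over $\theta$ is a fixed multiple of $|w|^p$. Hence complex $L_p$ is real-linearly isometric to a subspace of a real $L_p$ space. For the same reason, if $T$ is a real-linear isometry of a complex space into real $L_p$, then $X\mapsto TX-iT(iX)$ is a multiple of a complex-linear isometry. Together with the real results, Theorem \ref{main} thus gives the answer in every dimension and over both fields.

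\begin{cor}\label{all}
Let $1\le p<\infty$, $n\ge2$ and $\mathbb K\in\{\R,\C\}$. All $n$-dimensional $\mathbb K$-linear subspaces of $S_p$ are isometric to subspaces of $L_p$ precisely in the following cases: $p=2$; $n=2$ and $\mathbb K=\R$; $n=2$, $\mathbb K=\C$ and $p\in\{4,6\}$.
\end{cor}

\begin{proof}
For $n=2$ this is \cite{H2} over $\R$ and Theorem \ref{main} over $\C$. If $p\neq2$, then by \cite{H1} there are three Hermitian $2\times2$ matrices whose real span is not isometric to a subspace of $L_p$. For $n\ge3$, any $n$-dimensional subspace containing them is a counterexample.
\end{proof}

\subsection{Future work} We leave the following questions open.
\begin{itemize}
\item For $p\notin\{2,4,6\}$, what is the least distortion with which all complex planes in $S_p$ embed in $L_p$?
\item For a given $p$, can the pairs $(A,B)$ whose complex span does embed be characterized?
\item For $p=4$ and $p=6$, is there an explicit formula for a representing measure, as there is for real planes in \cite{H2}?
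\end{itemize}

\section{Notation and conventions}

We write $\langle X,Y\rangle=\tr XY^*$ for the inner product of $S_2$. The Laplacian on $\C=\R^2$ is $\Delta$, and $dz$ is area measure.

Let $\cV_k$ be the real vector space of real-valued polynomials
\[
G(a,b)=\sum_{i,j=0}^kG_{ij}\,a^{k-i}b^i\,\bar a^{k-j}\bar b^j ,\qquad (a,b)\in\C^2 .
\]
Its dimension is $(k+1)^2$. The cone of its nonnegative elements is $\cP_k$. A complex polynomial has \emph{type $(2,1)$} if it is homogeneous of degree $2$ in $(a,b)$ and of degree $1$ in $(\bar a,\bar b)$. Zeros of these polynomials are regarded as points of the Riemann sphere $\C\mathbb P^1$.

We use four classical results.
\begin{itemize}
\item \emph{Riesz's composition formula} \cite[Chapter I]{Lan}. If $s,t>0$ and $\alpha=s+t<2$, then
\begin{equation}\label{riesz}
\int_\C|z-w|^{-\alpha}|z|^{s-2}\,dz=\frac{\pi\,\Gamma(1-\frac\alpha2)}{\Gamma(\frac\alpha2)}\cdot\frac{\Gamma(\frac s2)\Gamma(\frac t2)}{\Gamma(1-\frac s2)\Gamma(1-\frac t2)}\,|w|^{-t}.
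\end{equation}
Both sides are infinite when $w=0$.
\item \emph{Landau's theorem} \cite[Chapter II, Theorem 5b]{Wid}. The Laplace transform of a positive measure is singular at its abscissa of convergence, if the latter is finite.
\item \emph{Straszewicz's theorem} \cite[Theorem 18.6]{Roc}. A compact convex subset of $\R^n$ is the closed convex hull of its exposed points.
\item \emph{Factorization of matrix polynomials} \cite[Theorem 7.1]{CLR}. A real symmetric matrix polynomial in one variable that is positive semidefinite on $\R$ is a finite sum of matrices $vv^{\mathsf T}$, where each $v$ is a vector of real polynomials.
\end{itemize}

\section{Proofs of the main results}

We first prove Theorem \ref{jordan}, and then the identity \eqref{finite}. Together they give Theorem \ref{main}.

When $p$ is not an even integer, the norm of a subspace of $L_p$ determines the representing measure through a differential or Fourier inversion, so one can test whether that measure is positive. This method is standard; see \cite{Kol}. For $E_2$ we will find that the measure would have a vanishing absolute moment of order $-1$. The next lemma lets us reach this moment by analytic continuation.

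\begin{lem}\label{landau}
Let $0<\alpha<2$, let $\nu\neq0$ be a finite positive measure on $\C$, and put $U(z)=\int|z-w|^{-\alpha}\,d\nu(w)$. Suppose that
\[
\Phi(s)=\int_\C U(z)|z|^{s-2}\,dz
\]
is finite for $0<s<\alpha$. For $0<t<\alpha$ and $s=\alpha-t$, define
\begin{equation}\label{psi}
\Psi(t)=\frac{\Gamma(1-\frac s2)\Gamma(1-\frac t2)}{\Gamma(\frac s2)\Gamma(\frac t2)}\,\Phi(s).
\end{equation}
If $\Psi$ continues analytically to an interval $(0,t_0)$, then it is strictly positive on that interval.
\end{lem}

\begin{proof}
By Tonelli's theorem and \eqref{riesz}, $\Psi(t)$ is a fixed positive multiple of $\int|w|^{-t}\,d\nu(w)$ for $0<t<\alpha$. In particular $\nu(\{0\})=0$. The part of this integral over $|w|>1$ is analytic for $\Re t>0$. The part over $|w|\le1$ is a Laplace transform of a positive measure. By Landau's theorem, the integral converges on all of $(0,t_0)$ and represents the continuation there.
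\end{proof}

\begin{proof}[Proof of Theorem \ref{jordan}]
Let $m=2$ if $p>1$, and $m=\lfloor2/p\rfloor+1$ if $p\le1$. Put
\[
F(z)=\|zI_m+J_m\|_p^p .
\]
The function $F$ is radial, because $J_m$ is unitarily equivalent to $e^{i\theta}J_m$. It is real analytic on $\C\setminus\{0\}$, where the matrix is invertible. Assume, for a contradiction, that there are $a,b\in L_p(\mu;\C)$ with $F(z)=\int|za+b|^p\,d\mu$ for all $z$.

\medskip\noindent\textbf{Reduction to a potential.} Suppose first that $p$ is not an even integer. Let $\nu$ be the image of the measure $|a|^p\,d\mu$ under $w=-b/a$. Then $\nu(\C)=m$, the integral $\int|w|^p\,d\nu$ is finite, and
\[
F(z)=\text{const}+\int|z-w|^p\,d\nu(w).
\]
Set $k=\lfloor p/2\rfloor+1$ and $\alpha=2k-p\in(0,2)$. For $\sigma>0$ we have $\Delta|z|^\sigma=\sigma^2|z|^{\sigma-2}$ in the sense of distributions. Hence, with $U$ as in Lemma \ref{landau},
\begin{equation}\label{potential}
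\Delta^kF=c_pU\quad\text{a.e. on }\C\setminus\{0\},\qquad c_p=\prod_{j=0}^{k-1}(p-2j)^2>0 .
\end{equation}
Writing $F(z)=|z|^p\|I_m+z^{-1}J_m\|_p^p$, we see that $\Delta^kF=O(|z|^{-\alpha})$ at infinity. In the next two cases $\Delta^kF$ is also bounded near $0$, so the lemma applies.

\medskip\noindent\textbf{The case $0<p\le1$.} Here $k=1$ and $\alpha=2-p$. The choice of $m$ gives $\beta:=mp-2\in(0,p]$.

For small $z$, the matrix $zI_m+J_m$ has $m-1$ singular values near $1$ and one near $0$. Let $\varphi(z)$ be the sum of the $p$th powers of the $m-1$ large ones, and let $\psi(z)$ be the product of their $(-p)$th powers. Both functions are radial, and both are real analytic near $0$ by the holomorphic functional calculus. Also $\psi(0)=1$. The product of all the singular values is $|z|^m$, so $F=\varphi+|z|^{mp}\psi$. By \eqref{potential},
\[
U(z)=u_0+m^2|z|^{\beta}+O(|z|^2)\qquad\text{a.e. near }0
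\]
for some constant $u_0$. Consequently
\[
\Phi(s)-\frac{2\pi u_0}{s}-\frac{2\pi m^2}{s+\beta}
\]
continues analytically to $-2<\Re s<\alpha$.

In \eqref{psi}, the factor $1/\Gamma(s/2)$ cancels the pole at $s=0$. Since $\alpha+\beta\le2$, the function $\Psi$ is analytic on $(0,\alpha+\beta)$. As $t$ increases to $\alpha+\beta$, the variable $s$ decreases to $-\beta\in[-1,0)$. Then $\Phi(s)\to+\infty$, and $1/\Gamma(s/2)$ tends to a negative limit. The remaining factors in \eqref{psi} are positive and bounded away from zero. So $\Psi(t)\to-\infty$, contrary to Lemma \ref{landau}.

\medskip\noindent\textbf{The case $p>1$, with $p$ not an even integer.} Put $x=|z|^2$, and let $y\ge0$ solve $y(1+y)=x$. The singular values of $zI_2+J_2$ are $1+y$ and $y$, so
\begin{equation}\label{F2}
F=(1+y)^p+y^p .
\end{equation}
Let $T(x)$ be the Taylor polynomial of degree $k-1$ of $(1+y)^p$ at $x=0$. Then $\Delta^kT=0$. We have $k<p$ and $2k-2<p$. Therefore $F-T$, and all its derivatives with respect to $\log|z|$, are $O(|z|^{2k})$ at $0$ and $O(|z|^p)$ at infinity.

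For $0<t<\alpha$ put $\tau=(p+t)/2\in(p/2,k)$, so that $s=2k-2\tau$. The bounds above allow us to integrate by parts without boundary terms, and we get
\begin{equation}\label{parts}
\Phi(s)=\frac{4^k\pi}{c_p}\,M(\tau)\prod_{j=0}^{k-1}(\tau-j)^2,\qquad M(\tau)=\int_0^\infty(F-T)\,x^{-\tau-1}\,dx .
\end{equation}
The two terms of \eqref{F2} contribute
\begin{align*}
\int_0^\infty y^p\,x^{-\tau-1}\,dx&=\frac p\tau\cdot\frac{\Gamma(p-\tau)\Gamma(2\tau-p)}{\Gamma(\tau)},\\
\int_0^\infty\big((1+y)^p-T\big)\,x^{-\tau-1}\,dx&=\frac p\tau\cdot\frac{\Gamma(1-\tau)\Gamma(2\tau-p)}{\Gamma(1+\tau-p)}.
\end{align*}
The first of these becomes a beta integral in $y$ after one integration by parts. The same computation gives the second when $p/2<\tau<0$ and $T$ is omitted. For negative $p$, subtracting $T$ continues this Mellin transform to $k-1<\tau<k$. With such a $\tau$ and with $k$ fixed, both sides are analytic in $p$ on $\Re p<2\tau$, so the formula holds for our $p$.

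We add the two terms and use the reflection and duplication formulas:
\begin{align*}
M(\tau)&=\frac p{\pi\tau}\,\Gamma(t)\Gamma(1-\tau)\Gamma(p-\tau)\big(\sin\pi\tau+\sin\pi(p-\tau)\big)\\
&=-\frac{p}{\sqrt\pi}\,\sin\frac{\pi p}2\cdot2^t\,\Gamma(-\tau)\Gamma(p-\tau)\,\frac{\Gamma(\frac t2)}{\Gamma(\frac{1-t}2)} .
\end{align*}
Moreover,
\[
\frac{\Gamma(1-\frac s2)}{\Gamma(\frac s2)}\prod_{j=0}^{k-1}(\tau-j)^2=(-1)^k\,\frac{\Gamma(1+\tau)}{\Gamma(-\tau)} .
\]
Substituting into \eqref{parts} and \eqref{psi} yields
\[
\Psi(t)=C\,2^t\;\frac{\Gamma(1+\frac{p+t}2)\,\Gamma(\frac{p-t}2)\,\Gamma(1-\frac t2)}{\Gamma(\frac{1-t}2)},
\]
where $C$ does not depend on $t$. This function is analytic on $(0,\min\{p,2\})$ and vanishes at $t=1$. That contradicts Lemma \ref{landau}.

\medskip\noindent\textbf{The case $p=2k$ with an integer $k\ge4$.} The numbers $1+y$ and $-y$ are the roots of $\lambda^2-\lambda-x$. So \eqref{F2} is a Lucas polynomial:
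\[
F=\sum_{j=0}^k\frac{2k}{2k-j}\binom{2k-j}{j}x^j .
\]
Average $\int|za+b|^{2k}\,d\mu$ over the argument of $z$ and compare coefficients. This gives
\[
M_j:=\int|a|^{2j}|b|^{2k-2j}\,d\mu=\binom kj^{-2}\frac{2k}{2k-j}\binom{2k-j}{j}.
\]
The matrix $(M_{k-4+i+j})_{i,j=0}^2$ is the Gram matrix of the three functions $|a|^{k-4+2i}|b|^{4-2i}$, so it must be positive semidefinite. However, $M_k=2$, $M_{k-1}=1$ and $M_{k-2}=\frac{k+1}{3(k-1)}$. Its lower right $2\times2$ minor is thus $\frac{5-k}{3(k-1)}$, which is negative for $k\ge6$. For $k=4$ and $k=5$ its determinants are
\[
\begin{vmatrix}1&1/2&5/9\\1/2&5/9&1\\5/9&1&2\end{vmatrix}=-\frac7{1458}
\qquad\text{and}\qquad
\begin{vmatrix}2/5&7/20&1/2\\7/20&1/2&1\\1/2&1&2\end{vmatrix}=-\frac1{50}.
\]
This is the final contradiction.
\end{proof}

We turn to \eqref{finite}. Let $p=2k$ and $A,B\in S_p$. Define a linear functional $L=L_{A,B}$ on monomials by letting $L(a^{k-i}b^i\bar a^{k-j}\bar b^j)$ be the average of
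\[
\tr\big(X_1X_1'^*X_2X_2'^*\cdots X_kX_k'^*\big)
\]
over all choices of $X_l,X_l'\in\{A,B\}$ in which $i$ of the $X_l$ and $j$ of the $X'_l$ are $B$. Expanding the trace shows that
\begin{equation}\label{Ldef}
L\big(|xa+yb|^{2k}\big)=\|xA+yB\|_{2k}^{2k}.
\end{equation}
The polynomials $|xa+yb|^{2k}$ span $\cV_k$, so $L$ is real on $\cV_k$ and is determined by \eqref{Ldef}. It follows that a linear change of the variables $(a,b)$ amounts to the same change of $(A,B)$. As we will prove a statement about all pairs $(A,B)$, we may make such changes freely.

Our goal is to write $L$ as a sum of point evaluations. We use the usual duality between sums of even powers and nonnegative polynomials, for which see \cite{Rez}.

\begin{lem}\label{dual}
If $L(G)\ge0$ for every $G$ that spans an exposed ray of $\cP_k$, then \eqref{finite} holds. Every such $G$ has at least two zeros if $k=2$, and at least four zeros if $k=3$.
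\end{lem}

\begin{proof}
The evaluations at unit vectors form a compact set on which $(|a|^2+|b|^2)^k$ takes the value $1$. So they generate a closed convex cone. Its dual is $\cP_k$, and hence it equals the dual of $\cP_k$. By Carath\'eodory's theorem and homogeneity, each of its elements is a sum of $(k+1)^2$ point evaluations. The cone $\cP_k$ has a compact base, so by Straszewicz's theorem it suffices to test $L$ on exposed rays. Now \eqref{Ldef} gives \eqref{finite}.

An exposed ray is the set where some element of the dual cone vanishes. It therefore consists of \emph{all} the members of $\cP_k$ that vanish on a certain finite set $Z\subset\C\mathbb P^1$. If $k=2$ and $Z$ has at most one point, choose a linear form $\ell_0\ne0$ that vanishes on $Z$. Then $|\ell_0\ell|^2$ vanishes on $Z$ for every linear form $\ell$, and these polynomials do not lie on one ray. If $k=3$ and $Z$ has at most three points, then $Z$ lies on a circle, which is the zero set of some $h\in\cV_1$. The polynomials $h^2|\ell|^2$ give the same contradiction.
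\end{proof}

Suppose that $G\in\cP_k$ vanishes at $(1,0)$ and $(0,1)$. Its first derivatives vanish there too, so
\begin{equation}\label{support}
G_{ij}=0\qquad\text{unless}\qquad 2\le i+j\le2k-2 .
\end{equation}
This is enough for $p=4$. For $p=6$ we need three more lemmas. The first is a special case, in dual form, of the fact that symmetric states of three qubits with positive partial transpose are separable \cite{ESBL}. We give a direct proof.

\begin{lem}\label{sos}
If $G\in\cP_3$ has two distinct zeros, then $G$ is a finite sum of polynomials $|g|^2$ with $g$ of type $(2,1)$.
\end{lem}

\begin{proof}
Move the zeros to $(1,0)$ and $(0,1)$. By \eqref{support},
\[
G(1,re^{i\theta})=r^2\big(t_0(\theta)+2rt_1(\theta)+r^2t_2(\theta)\big).
\]
Here $t_0$ and $t_2$ are real trigonometric polynomials with frequencies $0,\pm2$, and $t_1$ is one with frequencies $\pm1,\pm3$. The expression is nonnegative for all real $r$. Thus
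\[
\begin{pmatrix}t_0/\cos^4\theta&t_1/\cos^3\theta\\ t_1/\cos^3\theta&t_2/\cos^2\theta\end{pmatrix}
\]
is a positive semidefinite matrix polynomial in $\tan\theta$. Its diagonal entries have degrees at most $4$ and $2$. In its factorization, the two components of each vector $v$ must then have degrees at most $2$ and $1$. Hence $t_0+2rt_1+r^2t_2$ is a sum of squares of real functions in the span of
\[
e_1=e^{2i\theta},\quad e_2=1,\quad e_3=re^{i\theta},\quad e_4=re^{-i\theta},\quad e_5=e^{-2i\theta}.
\]
In particular it equals $\sum C_{ij}e_i\bar e_j$ for a positive semidefinite matrix $C$.

The frequency $4$ does not occur in $t_0$, so $C_{15}=0$. Subtract from $C$ the rank one matrix $(C_{i1}C_{1j}/C_{11})$, or nothing if $C_{11}=0$. The subtracted matrix has zero fifth row. The remainder is positive semidefinite and has zero first row. So $t_0+2rt_1+r^2t_2$ is a sum of terms $|w|^2$, with each $w$ in the span of $e_1,\dots,e_4$ or of $e_2,\dots,e_5$. Conjugation exchanges these spans, so we may take every $w$ in the second. With $b=re^{i\theta}$, the product $bw$ is then a combination of $b$, $b^2$, $|b|^2$ and $\bar b$. It homogenizes to a polynomial of type $(2,1)$.
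\end{proof}

Call a zero of a polynomial $g$ of type $(2,1)$ \emph{positive} if $|\partial g|>|\bar\partial g|$ there, where $g$ is read in an affine coordinate on $\C\mathbb P^1$. A change of coordinate is holomorphic and multiplies $g$ by a nonvanishing factor, so this notion does not depend on the coordinate. We count zeros with the argument principle, as is customary for harmonic functions (compare \cite{KN}).

\begin{lem}\label{zeros}
If $g\ne0$ has type $(2,1)$ and at least four zeros, then at least two of its zeros are not positive.
\end{lem}

\begin{proof}
Suppose that at most one zero is not positive. Positive zeros are isolated, and a real algebraic set has only finitely many isolated points. So $g$ has finitely many zeros, and we may assume that $g(0,1)\neq0$. The leading term of $g(1,b)$ is then a nonzero multiple of $b^2\bar b$. Hence the indices of the zeros add up to $1$.

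A positive zero has index $1$. Every zero $b_0$ has index at least $-1$, because $e^{i\theta}g(1,b_0+\varepsilon e^{i\theta})$ is a polynomial in $e^{i\theta}$. Thus there are at most two positive zeros, and at most three zeros in all.
\end{proof}

The last lemma is the point at which the trace enters.

\begin{lem}\label{trace}
Let $k=3$ and
\[
g=c_1\,a^2\bar b+c_2\,ab\bar a+c_3\,ab\bar b+c_4\,b^2\bar a .
\]
If $|c_2|\le|c_1|$ and $|c_3|\le|c_4|$, then $L(|g|^2)\ge0$.
\end{lem}

\begin{proof}
Put
\[
P=AB^*A,\qquad Q=BA^*B,\qquad Y_\pm=\tfrac12(AA^*B\pm BA^*A),\qquad Z_\pm=\tfrac12(AB^*B\pm BB^*A).
\]
We claim that, for arbitrary $c_1,\dots,c_4$,
\begin{equation}\label{identity}
L(|g|^2)=\|c_1P+c_2Y_++c_3Z_++c_4Q\|_2^2+\tfrac13\Big(D_1\|Y_-\|_2^2+D_2\|Z_-\|_2^2+2\Re\big(\gamma\langle Z_-,Y_-\rangle\big)\Big),
\end{equation}
where
\[
D_1=4|c_1|^2+|c_2|^2,\qquad D_2=|c_3|^2+4|c_4|^2,\qquad\gamma=2c_1\bar c_3+2c_2\bar c_4-c_3\bar c_2 .
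\]
Let $g_1,\dots,g_4$ be the four monomials of $g$, in order. We compare the coefficients of $c_i\bar c_j$ on the two sides, using only the cyclicity of the trace.

\begin{enumerate}
\item \textbf{The diagonal terms.} We have
\[
L(|g_1|^2)=L(|g_2|^2)=\tfrac13\big(\|AA^*B\|_2^2+\|BA^*A\|_2^2+\|P\|_2^2\big)
\]
and $\|P\|_2^2=\langle BA^*A,AA^*B\rangle=\|Y_+\|_2^2-\|Y_-\|_2^2$. So this common value equals both $\|P\|_2^2+\frac43\|Y_-\|_2^2$ and $\|Y_+\|_2^2+\frac13\|Y_-\|_2^2$. Exchanging $A$ and $B$ gives the terms with $g_4$ and $g_3$.

\item \textbf{The terms given by a single cyclic word.} These are
\begin{align*}
L(g_1\bar g_2)&=\tr(AB^*AB^*AA^*)=\langle P,Y_+\rangle,\\
L(g_3\bar g_4)&=\tr(AB^*AB^*BB^*)=\langle Z_+,Q\rangle,\\
L(g_1\bar g_4)&=\tr(AB^*)^3=\langle P,Q\rangle .
\end{align*}

\item \textbf{The remaining terms.} The products $g_1\bar g_3$, $g_2\bar g_4$ and $g_3\bar g_2$ all equal $a^2b\,\bar a\bar b^2$. The value of $L$ on this monomial is $n=\frac13(w_1+w_2+w_3)$, where
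\[
w_1=\tr(BA^*AB^*AB^*),\quad w_2=\tr(BB^*AA^*AB^*),\quad w_3=\tr(BB^*AB^*AA^*).
\]
On the other hand,
\[
\langle P,Z_+\rangle=\langle Y_+,Q\rangle=\tfrac12(w_1+w_3),\qquad\langle Z_\pm,Y_\pm\rangle=\tfrac14\big(2w_2\pm(w_1+w_3)\big).
\]
Therefore
\[
n=\langle P,Z_+\rangle+\tfrac23\langle Z_-,Y_-\rangle=\langle Y_+,Q\rangle+\tfrac23\langle Z_-,Y_-\rangle=\langle Z_+,Y_+\rangle-\tfrac13\langle Z_-,Y_-\rangle .
\]
\end{enumerate}
The other coefficients are complex conjugates of these, so \eqref{identity} is proved.

By the Cauchy--Schwarz inequality it remains to show that $|\gamma|^2\le D_1D_2$. Put $u=|c_1c_4|$, $v=|c_2c_3|$ and $w=|c_1c_3|+|c_2c_4|$. Then
\[
D_1D_2=4w^2+(4u-v)^2,\qquad|\gamma|\le2w+v .
\]
The hypotheses give $v\le u$ and $w\le2u$. Hence
\[
D_1D_2-|\gamma|^2\ge16u^2-8uv-4vw\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{jordan}, only \eqref{finite} remains. For $p=2$ it holds because $S_2$ is a Hilbert space. For $p=2k\in\{4,6\}$, let $G$ span an exposed ray of $\cP_k$. By Lemma \ref{dual} we must show that $L(G)\ge0$.

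Let $k=2$. Move two zeros of $G$ to $(1,0)$ and $(0,1)$. By \eqref{support},
\[
G=\rho\,|ab|^2+2\Re(\delta\,a^2\bar b^2),
\]
and nonnegativity means that $\rho\ge2|\delta|$. We have
\[
L(|ab|^2)=\tfrac12\big(\|AB^*\|_2^2+\|B^*A\|_2^2\big),\qquad L(a^2\bar b^2)=\tr(AB^*)^2=\tr(B^*A)^2 .
\]
By the Cauchy--Schwarz inequality, $|L(a^2\bar b^2)|$ is at most each of $\|AB^*\|_2^2$ and $\|B^*A\|_2^2$. So $L(G)\ge0$.

Let $k=3$. Then $G$ has at least four zeros, and by Lemma \ref{sos} it is a sum of polynomials $|g|^2$. An exposed ray is extreme, so $G=|g|^2$ for a single $g$ of type $(2,1)$. By Lemma \ref{zeros}, two zeros of $g$ are not positive. Move them to $(1,0)$ and $(0,1)$. The coefficients of $a^2\bar a$ and $b^2\bar b$ in $g$ then vanish, so $g$ has the form in Lemma \ref{trace}. Near the two zeros,
\[
g(1,b)=c_2b+c_1\bar b+O(|b|^2),\qquad g(a,1)=c_3a+c_4\bar a+O(|a|^2).
\]
Neither zero is positive, so $|c_2|\le|c_1|$ and $|c_3|\le|c_4|$. Lemma \ref{trace} now gives $L(G)\ge0$.
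\end{proof}

\end{document}
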